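\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Garside structures on $J$-braid groups]{Garside structures on $J$-braid groups with braid reflections as atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haladjian proved that the braid group of a $J$-reflection group, which depends on two coprime integers, has a classical and a dual Garside structure whose atoms are braid reflections. We remove the coprimality assumption and characterise all Garside presentations by braid reflections that have one relation fewer than generators. They are exactly the positive presentations of minimal weight, this minimum being the Milnor number of the associated plane curve. We deduce that each of these groups has a quadratic Garside presentation, and we determine the links whose group has a Garside structure with meridians as atoms. Finally, we show that the classical and dual structures are the only ones with braid reflections as atoms on the three-strand braid group, whereas there are infinitely many such structures when the $J$-reflection group is not toric.
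\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The braid group of a finite Coxeter group is the group of fractions of two Garside monoids whose atoms are braid reflections: the Artin monoid and the dual braid monoid (see \cite{DP,Be}). Complex reflection groups also have braid groups and braid reflections \cite{BMR}, and one may look for similar monoids.

In rank two, the question makes sense for a larger class of groups. Achar and Aubert \cite{AA} realised the rank two complex reflection groups as the finite members of the family of $J$-groups. After Gobet's study of toric reflection groups \cite{Go}, Haladjian introduced the subfamily of $J$-reflection groups \cite{Ha1} and attached a braid group to each of them \cite{Ha2}. These \textbf{$J$-braid groups} form four families $\B_*^*(n,m)$, $\B_*(n,m)$, $\B^*(n,m)$ and $\B(n,m)$, the last one corresponding to the toric groups. By a \textbf{reflection Garside monoid} of such a group $\B$, we mean a Garside monoid with group of fractions $\B$ whose atoms are braid reflections.

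\begin{theorem}[{\cite[Theorems 6.1 and 7.1]{Ha2}}]\label{Source}
Let $n\le m$ be coprime. The classical and the dual presentations of $\B_*^*(n,m)$, $\B_*(n,m)$ and $\B^*(n,m)$ define reflection Garside monoids.
\end{theorem}

The proof in \cite{Ha2} enlarges each presentation and checks a cube condition. For $\B(n,m)$, the corresponding monoids are the circular monoids of \cite[Example 5]{DP}; see also \cite{Pi1}. In \cite{Ha3}, Haladjian allowed arbitrary $n,m$ and identified the resulting groups with the groups of certain links, the \textbf{torus necklaces}, in such a way that braid reflections become meridians. He also proved that a link group is Garside if and only if its center is non-trivial. That result uses abstract isomorphisms with circular groups, which in general do not preserve meridians.

In this article $n$ and $m$ need not be coprime. We attach to each of the four groups the following integer, which is the Milnor number of the plane curve whose link is the torus necklace.
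\[
\begin{array}{c|c|c|c|c}
\B&\B_*^*(n,m)&\B_*(n,m)&\B^*(n,m)&\B(n,m)\\ \hline
\mu&(n+1)(m+1)&nm-n+m&nm+n-m&(n-1)(m-1)
\end{array}
\]

\begin{definition}\label{DefPres}
A finite presentation $P=\langle S\mid R\rangle$ is \textbf{homogeneous} if each relation $r$ equates two positive words of the same length $|r|\ge2$. Its \textbf{weight} is
\[\|P\|=\sum_{r\in R}(|r|-1).\]
Its \textbf{left graph} has vertex set $S$ and, for each relation, one edge joining the first letters of the two sides. Its \textbf{right graph} is defined in the same way with last letters. We call $P$ a \textbf{tree presentation} if both graphs are trees.

A \textbf{reflection presentation} of $\B$ is a homogeneous presentation whose generators are braid reflections. It is \textbf{tight} if its weight is $\mu$.
\end{definition}

A positive relation between braid reflections always has two sides of the same length, so homogeneity is no real restriction here. Our main result is the following.

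\begin{theorem}\label{Main}
Let $P=\langle S\mid R\rangle$ be a reflection presentation of $\B$. Then $\|P\|\ge\mu$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is tight;
\item[(b)] $P$ is a tree presentation;
\item[(c)] the monoid presented by $P$ is Garside and $|R|=|S|-1$.
\end{enumerate}
In this case the monoid is a reflection Garside monoid of $\B$, with set of atoms $S$.
\end{theorem}

The classical and dual presentations are tight, once a redundant relation is discarded where there is one. Thus Theorem \ref{Source} is a special case of Theorem \ref{Main}, and there are many others.

\begin{corollary}\label{Cor}
Let $n\le m$, not necessarily coprime.
\begin{enumerate}
\item[(i)] The classical and dual monoids of $\B$ are reflection Garside monoids.
\item[(ii)] Let $\nu\in\{n,n+1,n+2\}$ be the number of classical generators. For every $N$ with $\nu\le N\le\mu+1$, the group $\B$ has a reflection Garside monoid with $N$ atoms.
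\item[(iii)] For $N=\mu+1$, this monoid can be presented by $\mu$ relations of the form $su=ut$, where $s,t,u$ are atoms.
\end{enumerate}
\end{corollary}

The relations in (iii) have the shape of Bessis's dual braid relations. This part applies to every irreducible complex reflection group of rank two, well generated or not.

Among link groups, the range of Corollary \ref{Cor} cannot be enlarged.

\begin{theorem}\label{Links}
The group of a link in $S^3$ is the group of fractions of a Garside monoid whose atoms are meridians if and only if the link is, up to mirror image, a torus necklace.
\end{theorem}

One may then ask whether every reflection Garside monoid has a tight presentation. This is true for the three-strand braid group $\B(2,3)$ and false in general.

\begin{theorem}\label{Others}
\begin{enumerate}
\item[(i)] If $\mu\le2$, that is, if $\B$ is $\Z^2$ or the three-strand braid group, every reflection Garside monoid of $\B$ is conjugate to the classical or to the dual one. If $\mu\ge3$, there are at least three pairwise non-isomorphic ones.
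\item[(ii)] Each of $\B_*^*(n,m)$, $\B_*(n,m)$ and $\B^*(n,m)$ has reflection Garside monoids with arbitrarily many atoms. Those with more than $\mu+1$ atoms have no tight presentation.
\end{enumerate}
\end{theorem}

We do not classify the monoids that have no tight presentation. In particular, we leave open for which groups $\B(n,m)$ there are finitely many of them up to isomorphism.

Theorem \ref{Main} rests on a general criterion, Theorem \ref{Tree}, which decides from the center of the group whether a tree presentation is Garside. Several ingredients come from earlier work. The left and right graphs are due to Adian, who proved that the monoid embeds in the group when they have no cycles \cite{Ad1} (see also \cite{Re}). The existence of conditional lcms is close to his division algorithm \cite{Ad2}, and we claim no novelty for it. Our use of level sets follows Bestvina and Brady \cite{BB}, and the bound on the weight is the usual estimate of the degree of an Alexander polynomial. A predecessor of our criterion is Picantin's theorem that a non-cyclic one-relator group is Garside if and only if its center is non-trivial \cite{Pi2}; it concerns the group rather than a given presentation. The monoids of Theorem \ref{Others} (ii) were suggested by the infinitely generated monoids of Corran, Lee and Lee \cite{CLL}.

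Section \ref{S2} defines the groups. Section \ref{S3} is devoted to tree presentations in general. Theorem \ref{Main} and Corollary \ref{Cor} are proved in Section \ref{S4}, Theorem \ref{Links} in Section \ref{S5}, and Theorem \ref{Others} in Section \ref{S6}.

\section{$J$-braid groups and torus necklaces}\label{S2}

Fix $n,m\ge1$. Let $F$ be the free group on $x_1,\dots,x_n,y$, and put $\delta=x_1\cdots x_ny$. Define $x_i$ for all $i\in\Z$ by $x_{i+n}=yx_iy^{-1}$. Let $\tau$ be the automorphism of $F$ that fixes $y$ and sends each $x_i$ to $x_{i+1}$.

\begin{definition}\label{DefB}
Let $\B_*^*(n,m)=F\rtimes\langle w\rangle$, where $w^{-1}gw=\tau^m(g)$ for $g\in F$. Put
\[z_i=w(x_i\cdots x_{i+m-1})^{-1},\qquad z=z_1.\]
The groups $\B_*(n,m)$, $\B^*(n,m)$ and $\B(n,m)$ are obtained by killing $z$, killing $y$, and killing both, respectively. We assume $m\ge2$ when $z$ is killed and $n\ge2$ when $y$ is killed. The letter $\B$ denotes any of these four groups. Its \textbf{braid reflections} are the conjugates of the $x_i$, and of $y$ and $z$ when these are not killed.
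\end{definition}

Proposition \ref{Family} below recovers the presentations of \cite{Ha2} from this definition. The following relations are immediate:
\begin{equation}\label{Rel}
x_iw=wx_{i+m},\quad yw=wy,\quad x_{i+n}y=yx_i,\quad z_{i+n}y=yz_i,\quad z_ix_i=x_iz_{i+1}.
\end{equation}

We recall the topological description from \cite{Ha3}. The map $\rho(g)=x_1\tau(g)x_1^{-1}$ is the Artin automorphism of the braid that turns $n$ strands around a central strand by $1/n$ of a full turn. We have $z^{-1}gz=\rho^m(g)$ for $g\in F$. Hence $\B_*^*(n,m)$ is the group of the link formed by the closure of the $m$-th power of this braid and its axis. This link is the $(n,m)$-torus link together with the two cores of the torus, that is, the link of the curve $XY(X^n-Y^m)=0$. Killing $y$ or $z$ removes the factor $X$ or $Y$.

The links of these four curves, for $n,m\ge1$, are the torus necklaces. The braid reflections are their positive meridians. The parameters excluded in Definition \ref{DefB} only give the unknot and the Hopf link. Exchanging $X$ and $Y$ gives isomorphisms
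\begin{equation}\label{Swap}
\B_*^*(n,m)\cong\B_*^*(m,n),\qquad \B_*(n,m)\cong\B^*(m,n),\qquad \B(n,m)\cong\B(m,n)
\end{equation}
that preserve braid reflections.

\begin{lemma}\label{Ab}
\begin{enumerate}
\item[(i)] The abelianisation of $\B$ is free abelian, with one basis element for each conjugacy class of braid reflections. In particular, some morphism $\ell:\B\to\Z$ sends all braid reflections to $1$.
\item[(ii)] The element $\Delta=w^ny^m$ is central, and $\phi(\Delta)=n\phi(z)+m\phi(\delta)$ for every morphism $\phi:\B\to\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $x_i$ is conjugate to $x_{i+n}$ and to $x_{i+m}$. Abelianising $\B_*^*(n,m)$ gives the basis $x_1,\dots,x_{\gcd(n,m)},y,w$, in which $w$ may be replaced by $z$. This proves (i) for the four groups.

The element $\Delta$ commutes with $w$ and acts on $F$ as $\tau^{nm}\tau^{-nm}$, so it is central. Since $\phi(x_i)$ has periods $n$ and $m$, we have $n\phi(x_1\cdots x_m)=m\phi(x_1\cdots x_n)$. The formula follows.
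\end{proof}

\section{Some results about tree presentations}\label{S3}

For a homogeneous presentation $P=\langle S\mid R\rangle$, we write $M$ for the monoid and $G$ for the group that it defines. Let $\ell:G\to\Z$ be the morphism with $\ell(S)=\{1\}$, and let $K=\ker\ell$. We order $G$ by setting $g\le h$ when $g^{-1}h$ is represented by a positive word. This section establishes the following criterion.

\begin{theorem}\label{Tree}
Let $P$ be a tree presentation.
\begin{enumerate}
\item[(i)] The map $M\to G$ is injective, and any two elements of $G$ with a common upper bound have a join.
\item[(ii)] The monoid $M$ is Garside if and only if $G$ has a central element $c$ such that $\phi(c)>0$ for every non-zero morphism $\phi:G\to\Z$ that is non-negative on $S$.
\end{enumerate}
\end{theorem}

\subsection{Reminders on Garside monoids}
A monoid is \textbf{Garside} if it is cancellative, has Noetherian divisibility, is a lattice for left and for right divisibility, and has an element whose left and right divisors coincide, are finite in number and generate the monoid. We use the following standard facts \cite{DP,DDGKM}. A Garside monoid embeds in its group of fractions. Left divisibility extends to a left-invariant lattice order on this group. Some central element is a multiple of every atom.

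\begin{lemma}\label{Crit}
Let $G$ be a group generated by a finite set $S$, with a morphism $\ell:G\to\Z$ such that $\ell(S)=\{1\}$. Let $M$ be the submonoid generated by $S$, and write $g\le h$ if $g^{-1}h\in M$. Suppose that any two elements with a common upper bound have a join, and that some central element $c$ satisfies $s\le c$ for all $s\in S$. Then $M$ is Garside, with group of fractions $G$ and set of atoms $S$.
\end{lemma}

\begin{proof}
Every element lies between $c^{-k}$ and $c^k$ for large $k$. Hence all joins exist and $G$ is the group of fractions of $M$. The morphism $\ell$ shows that divisibility is Noetherian, that intervals are finite and that $S$ is the set of atoms.

The meet of $g$ and $h$ is the join of the finitely many common lower bounds lying above a fixed common lower bound. Thus $\le$ is a lattice order, and by inversion so is right divisibility. Finally, $uv=c$ implies $vu=c$, so the left and right divisors of $c$ coincide.
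\end{proof}

\subsection{Level trees}
Let $P$ be a tree presentation and let $\mathcal X$ be its Cayley $2$-complex. Each $2$-cell is bounded by two directed paths going from a \emph{bottom} vertex to a \emph{top} vertex. Extend $\ell$ equivariantly to a map $\mathcal X\to\mathbb R$ that is affine on edges, in such a way that each intermediate level of a $2$-cell is an arc joining its two sides.

For $k\in\frac12\Z$, the level $T_k=\ell^{-1}(k)$ is a graph. Its vertices are vertices of $\mathcal X$ if $k\in\Z$, and midpoints of edges of $\mathcal X$ otherwise. Its edges correspond to the $2$-cells whose bottom is strictly below $k$ and whose top is strictly above $k$.

For $k\notin\Z$, sliding up or down gives $K$-equivariant maps
\[\pi^\pm:T_k\longrightarrow T_{k\pm1/2}.\]
The fibre of $\pi^-$ over a vertex is a copy of the left graph, and the fibre of $\pi^+$ is a copy of the right graph. Each edge of the target has exactly one preimage. So these maps collapse disjoint finite subtrees to points.

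\begin{lemma}\label{Levels}
Each $T_k$ is a tree on which $K$ acts freely and cocompactly. The group $K$ is free of rank $\|P\|$.
\end{lemma}

\begin{proof}
The maps $\pi^\pm$ are homotopy equivalences, and $\mathcal X$ is the union of their mapping cylinders. Hence each $T_k$ is homotopy equivalent to $\mathcal X$, which is simply connected. The action of $K$ is free with finite quotient. The graph $K\backslash T_0$ has one vertex, and $|r|-1$ edges for each relation $r$.
\end{proof}

For $g\in G$ and $k\ge\ell(g)$, let $C_k(g)$ be the set of vertices of $T_k$ that lie on a directed path starting at $g$. Then $C_{k+1/2}(g)$ is the preimage of $C_k(g)$ under $\pi^-$ if $k\in\Z$, and its image under $\pi^+$ otherwise. Both operations preserve connectedness. So $C_k(g)$ is the vertex set of a subtree, with which we identify it. The same holds for directed paths ending at $g$.

\begin{proof}[Proof of Theorem \ref{Tree} (i)]
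\emph{Joins.} Let $g,h$ be incomparable elements with a common upper bound. Let $k$ be minimal such that $C_k(g)$ meets $C_k(h)$. Then $k>\max(\ell(g),\ell(h))$, and $k\in\Z$ because preimages of disjoint sets are disjoint. If the subtree $C_k(g)\cap C_k(h)$ contained an edge, the unique preimage of this edge under $\pi^+$ would lie in both $C_{k-1/2}(g)$ and $C_{k-1/2}(h)$. So the intersection is a single vertex $j$.

We claim that $C_{k'}(g)\cap C_{k'}(h)=C_{k'}(j)$ for all $k'\ge k$, which means that $j=g\vee h$. Preimages commute with intersections. For images, it is enough to check that $\pi^+(A\cap A')=\pi^+(A)\cap\pi^+(A')$ when $A,A'$ are subtrees that meet. If $v$ is a vertex of the right-hand side, the subtrees $A$, $A'$ and $(\pi^+)^{-1}(v)$ meet pairwise. Hence they have a common vertex, as required.

\emph{Relations give joins.} Let $r$ be a relation $su=s'u'$, with $s,s'\in S$, and let $\sigma$ be the corresponding cell with bottom $1$. For $1\le k<|r|$, the subtrees $C_k(s)$ and $C_k(s')$ lie on different sides of the edge $\sigma$ of $T_k$. Indeed, this holds for $k=1$ and persists as long as $\sigma$ is not collapsed. So $\ell(s\vee s')\ge|r|$, and therefore $s\vee s'=su$.

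\emph{Injectivity.} We show by induction on $\ell(g)$ that all positive words representing $g$ are equal in $M$. Those with a given first letter are equal by induction. The possible first letters are the $s\in S$ with $s\le g$. They span a subtree of the left graph: it is the intersection of the fibre of $\pi^-$ over $1$ with the subtree of $T_{1/2}$ met by directed paths ending at $g$. Suppose two of them are joined by a relation $su=s'u'$. Then $su=s\vee s'\le g$, so $g$ is represented by words $suv$ and $s'u'v$, which are equal in $M$. This completes the induction.
\end{proof}

\subsection{The role of the center}

\begin{lemma}\label{Median}
Let $P$ be a tree presentation, and let $c\in G$ be central with $\ell(c)>0$. If a generator $s$ occurs at least three times in $R$, then $s\le c$.
\end{lemma}

\begin{proof}
The valence in $T_{1/2}$ of the midpoint of an edge labelled $t$ is the number of occurrences of $t$ in $R$. It is at least two, since $t$ occurs both as a first letter and as a last letter. So $T_{1/2}$ has no leaves. The midpoint of the edge from $1$ to $s$ is therefore the median of three distinct ends of $T_{1/2}$.

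The actions of $K$ on the trees $T_k$ are free and cocompact. Hence all $K$-equivariant maps between two of these trees are quasi-isometries at bounded distance from each other, and they induce the same bijection on ends. This identifies the sets of ends of all the $T_k$. Let $e_k\in T_k$ be the median of our three ends.

A map that collapses finite subtrees preserves medians, so $\pi^\pm(e_k)=e_{k\pm1/2}$ for $k\notin\Z$. Thus the $e_k$ trace a directed path of $\mathcal X$, with $e_0=1$ and $e_1=s$. As $c$ is central, it induces a $K$-equivariant isomorphism $T_0\to T_{\ell(c)}$. Consequently $e_{\ell(c)}=ce_0=c$, and $s\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tree} (ii)]
If $M$ is Garside, a central multiple of all the generators has the required property. Conversely, let $c$ be as in the statement. In particular $\ell(c)>0$.

The case $|S|=1$ is clear, so assume $|S|\ge2$. Then every generator occurs at least twice in $R$. If each occurs exactly twice, we get $|S|=\sum_r|r|\ge2(|S|-1)$. So $P$ is $\langle a,b\mid ab=ba\rangle$ or $\langle a,b\mid a^2=b^2\rangle$, and Lemma \ref{Crit} applies with the central element $ab$ or $a^2$. We may therefore assume that some generator occurs at least three times. By Lemma \ref{Median}, $c$ is represented by a positive word.

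Let $S'$ be the set of generators $s$ with $s\le c^k$ for some $k\ge1$, and let $S''=S\setminus S'$. By Lemma \ref{Crit}, it suffices to prove that $S''$ is empty. Since $c$ is central, the following hold:
\begin{itemize}
\item every positive word in $S'$ is bounded above by a power of $c$;
\item every letter of a positive word representing $c^k$ lies in $S'$, because all cyclic permutations of the word represent $c^k$.
\end{itemize}
Hence, if one side of a relation is a word in $S'$, so is the other.

Let $R'$ be the set of these relations and let $R''=R\setminus R'$. In the left graph, $R'$ is a forest on the non-empty set $S'$. So $|R'|\le|S'|-1$, and thus $|R''|\ge|S''|$. By Lemma \ref{Median}, the letters of $S''$ occur exactly $2|S''|$ times in total. They occur at least once on each side of each relation of $R''$, hence exactly once on each such side.

Counting the letters of $S''$ therefore defines a morphism $\phi:G\to\Z$ that is non-negative on $S$. It vanishes on $c$, which is a word in $S'$. So $\phi=0$ and $S''=\emptyset$.
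\end{proof}

\subsection{The weight of a presentation}

\begin{lemma}\label{Weight}
Let $P$ be a homogeneous presentation such that $b=\dim H_1(K;\Q)$ is finite. Then $\|P\|\ge b$, with equality if and only if $P$ is a tree presentation.
\end{lemma}

\begin{proof}
Let $\Lambda=\Q[q^{\pm1}]$, and consider the cover of the presentation complex with fundamental group $K$. Its $1$-cycles are the elements of $\Lambda^S$ whose coordinates sum to zero. Forgetting one coordinate identifies them with $\Lambda^{|S|-1}$. The boundary of a relation $s_1\cdots s_k=s'_1\cdots s'_k$ is
\[\sum_{j=1}^kq^{j-1}(s_j-s'_j).\]
Since $b$ is finite, some set $R_0$ of $|S|-1$ relations has a non-zero determinant $D\in\Q[q]$. Then
\[b\le\dim_\Q\Lambda/(D)=\deg D-\operatorname{ord}_0D\le\sum_{r\in R_0}(|r|-1)\le\|P\|.\]
If equality holds, then $R_0=R$, and the coefficients of $q^0$ and $q^{\|P\|}$ in $D$ are non-zero. These coefficients are maximal minors of the incidence matrices of the left and right graphs. So both graphs are connected, and they are trees since they have $|S|-1$ edges. The converse follows from Lemma \ref{Levels}.
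\end{proof}

\section{The tight presentations are Garside}\label{S4}

We first construct tree presentations of $\B$, among which are the classical and dual ones. We then deduce Theorem \ref{Main} and Corollary \ref{Cor}.

\subsection{A family of tree presentations}
Call a subset $I\subset\{1,\dots,n\}$ \textbf{admissible} if every set of $m$ consecutive integers meets $I$ modulo $n$. The whole set is always admissible, and $\{1\}$ is admissible when $n\le m$. We read the following words in the periodic word $\delta\delta\delta\cdots$, on the letters $x_1,\dots,x_n,y$.
\begin{itemize}
\item For $j\in I$, the word $v_j$ starts at $x_j$ and stops just before the next letter $x_{j^+}$ with $j^+\in I$.
\item For $1\le i\le n$, let $x_{i'}$ be the $m$-th letter other than $y$ that follows $x_i$, so that $i'\equiv i+m\pmod n$. Let $u_i$ be the word strictly between these two letters.
\item In the word $u_ix_{i'}$, insert $z_j$ in front of the first letter $x_j$ with $j\in I$. Write the result as $\hat u_ix_{i'}$.
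\end{itemize}

\begin{definition}
For $\B_*^*(n,m)$, the presentation $P_I$ has generators $x_1,\dots,x_n,y$ and $z_j$ ($j\in I$), and relations
\begin{align}
z_jv_j&=v_jz_{j^+}&&(j\in I),\label{R1}\\
x_i\hat u_i&=\hat u_ix_{i'}&&(1\le i\le n).\label{R2}
\end{align}
When $z$ is killed, we erase all the $z_j$ and discard \eqref{R1}. When $y$ is killed, we erase $y$ and discard \eqref{R2} for $i=n$.
\end{definition}

\begin{proposition}\label{Family}
For admissible $I$, the presentation $P_I$ is a reflection presentation of $\B$. It is a tree presentation of weight $\mu$.
\end{proposition}

\begin{proof}
\emph{The group.} Consider first $\B_*^*(n,m)$. The relations \eqref{R1} express all the $z_j$ in terms of one of them, and say that this one commutes with a cyclic permutation of $\delta$. So they define the group $\langle F,z\mid z\delta=\delta z\rangle$, in which $z_1=z$ and $z_{i+1}=x_i^{-1}z_ix_i$ for all $i\in\Z$. In this group $z_{i+n}y=yz_i$. Put $w_i=z_ix_i\cdots x_{i+m-1}$. Then
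\[x_iw_{i+1}=w_ix_{i+m},\qquad w_{n+1}y=yw_1.\]
Move the inserted letter to the left and the letters $y$ to the right. The two sides of \eqref{R2} become $w_iy^k$ and $w_{i+1}y^k$, where $k$ is the number of letters $y$ in $u_i$. So \eqref{R2} says that $w_1=\dots=w_{n+1}$. With $w=w_1$, this gives the defining relations of $\B_*^*(n,m)$. Conversely, all these relations hold in $\B_*^*(n,m)$ by \eqref{Rel}.

The other three groups are obtained by setting $y=1$ or $z=1$. When $y=1$, the equality $w_{n+1}=w_1$ is automatic, so the last relation is redundant.

\emph{The graphs.} Every relation has the form $sU=Ut$ with $U$ non-empty, and $|R|=|S|-1$. Arrange the generators in the cyclic order $z_1,x_1,\dots,z_n,x_n,y$, omitting the absent ones, and call the $x_i$ and $y$ \emph{main} letters. The first letter of $U$ comes after $s$ in this order, with no main letter strictly between them. Every generator is the letter $s$ of a relation, except for one main letter: $y$, or $x_n$ if $y$ is absent. Following edges forwards from any generator leads to this exceptional letter. So the left graph is connected, hence a tree.

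The same argument, read backwards, applies to $t$ and the last letter of $U$. The exceptional letter is then $y$, or $x_{n'}$ if $y$ is absent.

\emph{The weight.} It equals $\sum|U|$. The words $v_j$ have total length $n+1$, or $n$ if $y$ is erased. Each $\hat u_i$ has $m-1$ letters $x_j$ and one letter $z_j$. Together, the $n$ words $\hat u_i$ contain $m$ letters $y$. In the order of the table, the weights are therefore
\[(n+1)+nm+m,\qquad n(m-1)+m,\qquad n+(n-1)m,\qquad(n-1)(m-1).\qedhere\]
\end{proof}

Let $n\le m$ and write $m=qn+r$ with $0\le r<n$. For $I=\{1\}$, the relation \eqref{R1} is $z\delta=\delta z$, and
\[
\hat u_i=\begin{cases}x_{i+1}\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r-1}&\text{if }i\le n-r,\\
x_{i+1}\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n-1}&\text{if }i>n-r.\end{cases}
\]
This is the \textbf{classical} presentation of \cite{Ha2}. The \textbf{dual} presentation is obtained by exchanging $n$ and $m$ through \eqref{Swap} and taking $I=\{1,\dots,m\}$. It differs from the one written in \cite{Ha2} only by applying a relation \eqref{R1} at the beginning of the left side of each relation \eqref{R2}, which does not change the monoid. When $y$ is killed, retaining the discarded relation does not change the monoid either, by Theorem \ref{Tree} (i).

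\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Family} and Lemma \ref{Levels}, the kernel of $\ell:\B\to\Z$ is free of rank $\mu$. Lemma \ref{Weight} then gives $\|P\|\ge\mu$ and the equivalence of (a) and (b).

Assume (b), so that $|R|=|S|-1$. Let $\phi:\B\to\Z$ be non-zero and non-negative on $S$. Since $S$ generates $\B$, it meets every conjugacy class of braid reflections, by Lemma \ref{Ab} (i). So $\phi$ is non-negative on all braid reflections and positive on some class. Lemma \ref{Ab} (ii) gives $\phi(\Delta)>0$. By Theorem \ref{Tree}, the monoid is Garside and embeds in $\B$. Its atoms are the elements of length one, that is, the generators.

Assume (c). Any two generators have a common right multiple. Applying a relation to a word can change its first letter only along an edge of the left graph, so this graph is connected. The right graph is connected for the same reason. Both have $|S|-1$ edges, so they are trees.
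\end{proof}

\subsection{Quadratic presentations}

\begin{proof}[Proof of Corollary \ref{Cor}]
Part (i) follows from Proposition \ref{Family} and Theorem \ref{Main}.

Consider a tight presentation with a relation $sU=Ut$, where $U=U'U''$ and both factors are non-empty. Add the braid reflection $s'=U'^{-1}sU'$ as a new generator, and replace this relation by
\[sU'=U's',\qquad s'U''=U''t.\]
The group and the weight are unchanged. So the new presentation is tight, hence Garside.

Start from the classical presentation and repeat this operation. The number of generators increases by one at each step, until every $U$ is a single letter. At that point there are $\mu$ relations and $\mu+1$ generators. This proves (ii) and (iii).
\end{proof}

\begin{example}
The braid group of $G_{12}$ is $\B(3,4)=\langle a,b,c\mid abca=bcab=cabc\rangle$, and $\mu=6$. The procedure gives the Garside presentation
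\[\langle a,b,c,d,e,f,g\mid ea=ab=bd,\ \ gb=bc=cf,\ \ dc=ce,\ \ fa=ag\rangle.\]
\end{example}

\section{Link groups with meridians as atoms}\label{S5}

The \textbf{key-chain link} with $k$ keys consists of an unknot, called the ring, and $k$ parallel meridian circles of it. Its group is $F_k\times\langle t\rangle$, where $F_k$ is free of rank $k$ and $t$ is a meridian of the ring. We use the following classification.

\begin{theorem}[{\cite[Theorem 1]{BM}; see also \cite{Ha3}}]\label{BMthm}
A link group has non-trivial center if and only if the link is, up to mirror image, a torus necklace or a key-chain link.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Links}]
For the unknot and the Hopf link, the monoids $\mathbb N$ and $\mathbb N^2$ are suitable. The other torus necklaces are covered by Corollary \ref{Cor} and \eqref{Swap}.

A non-trivial Garside group has non-trivial center. By Theorem \ref{BMthm}, it remains to exclude the key-chain links with $k\ge2$. Suppose that the group of such a link has a Garside monoid whose atoms are meridians, with any orientations. The atoms generate the first homology group, so one of them is a meridian of the ring. The only such meridians are $t^{\pm1}$, and we may assume that $t$ is an atom. The center is $\langle t\rangle$, so some power $t^j$ with $j\ge1$ is a multiple of every atom.

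Let $s\ne t$ be another atom, so that $s\wedge t=1$. If $s\wedge t^i=1$, then
\[s\wedge t^{i+1}\le st\wedge t^{i+1}=t(s\wedge t^i)=t,\]
and hence $s\wedge t^{i+1}\le s\wedge t=1$. By induction $s\wedge t^j=1$, which contradicts $s\le t^j$.
\end{proof}

\section{Other reflection Garside monoids}\label{S6}

We prove the two parts of Theorem \ref{Others} in turn.

\subsection{The three-strand braid group}
Write $\B(2,3)=\langle a,b\mid aba=bab\rangle$ and $e=b^{-1}ab$, so that $ab=be=ea$. The classical monoid $M_0$ is generated by $a,b$, and the dual monoid $M_1$ by $a,b,e$.

\begin{lemma}\label{Contain}
Let $M'\subset M$ be reflection Garside monoids of $\B$. If any two atoms of $M'$ have the same join in $M$ as in $M'$, then $M=M'$.
\end{lemma}

\begin{proof}
Denote the two orders by $\le'$ and $\le$. Every element of $\B$ is $u^{-1}v$ with $u,v\in M'$. So it suffices to show that $u\le v$ implies $u\le'v$ for $u,v\in M'$. We use induction on $\ell(v)$.

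We may assume that $u=su_1$ and $v=tv_1$, where $s,t$ are atoms of $M'$ and $u_1,v_1\in M'$. Write $s\vee t=tp$ with $p\in M'$. Then $p\le v_1$, so $p\le'v_1$ by induction, and hence $s\le'v$. Now apply the induction hypothesis to $u_1\le s^{-1}v$.
\end{proof}

\begin{lemma}\label{Pairs}
Let $s,t$ be braid reflections of $\B(2,3)$. If $st$ is conjugate to $ab$, then the pair $(s,t)$ is conjugate to $(a,b)$. If $st=ab$, then $s\in\{a,b,e\}$.
\end{lemma}

\begin{proof}
The usual surjection onto $\mathrm{SL}_2(\Z)$ has kernel $\langle(ab)^6\rangle$, so it is injective on the elements of a given length. It sends braid reflections to transvections $\theta_u:v\mapsto v+\det(u,v)u$, and $a,b$ correspond to the standard basis vectors. The trace of $\theta_u\theta_v$ is $2-\det(u,v)^2$, and the image of $ab$ has trace $1$. So $\det(u,v)=\pm1$, and we may take it to be $1$ because $\theta_{-v}=\theta_v$. This proves the first statement.

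The centraliser of $ab$ is $\langle ab\rangle$, as one sees in $\mathrm{SL}_2(\Z)$, and it permutes $a,b,e$. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Others} (i)]
Assume $n\le m$. If $\mu\ge3$, the table gives $\mu+1\ge\nu+2$, so Corollary \ref{Cor} provides three different numbers of atoms. The only groups with $\mu\le2$ are $\B(2,2)=\Z^2$, which has just two braid reflections, and $\B(2,3)$.

Let $M$ be a reflection Garside monoid of $\B(2,3)$, and put $\beta=ab$. The center is $\langle\beta^3\rangle$, so $\beta^k\in M$ for some $k\ge1$. Let $g=1\wedge\beta\wedge\dots\wedge\beta^{k-1}$. Then
\[\beta g=\beta\wedge\dots\wedge\beta^k\ge g,\]
so $g^{-1}\beta g$ lies in $M$ and is a product of two atoms. By Lemma \ref{Pairs}, after conjugating $M$ we may assume that $M_0\subset M$.

The join $a\vee b$ in $M$ divides $aba$. If it equals $aba$, then $M=M_0$ by Lemma \ref{Contain}. Otherwise $a\vee b=as=bt$, where $s$ and $t$ are atoms dividing $ba$ and $ab$ respectively. Conjugation by $aba$ exchanges $a$ and $b$, so Lemma \ref{Pairs} gives $t\in\{a,b,e\}$ and $s\in\{a,b,a^{-1}ba\}$. The atoms $s,t$ cannot both lie in $\{a,b\}$, since $M_0$ has no relation of length two. So, after possibly conjugating by $aba$, we have $M_1\subset M$.

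In $M_1$, the join of two distinct atoms has length two. It is therefore also their join in $M$, and $M=M_1$ by Lemma \ref{Contain}.
\end{proof}

\subsection{Monoids with arbitrarily many atoms}
In this subsection $\B$ is $\B_*^*(n,m)$ or $\B_*(n,m)$. In the second case, the $z_i$ and the coordinate $\zeta$ below are to be omitted.

\begin{theorem}\label{Slab}
Let $N\ge\max(n,m)$. The submonoid $M_N$ of $\B$ generated by
\[y,\qquad x_0,\dots,x_{N-1},\qquad z_0,\dots,z_N\]
is a reflection Garside monoid of $\B$ with at least $N+1$ atoms.
\end{theorem}

The proof describes $\B$ as a tree of sublattices of $\Z^3$. Let $d=(\xi,\eta,\zeta):\B\to\Z^3$ be the morphism that sends $x_i,y,z_i$ to the three unit vectors. Put $H=\langle w,y\rangle$. Define $p_j$ for $j\in\Z$ by $p_0=1$ and $p_{j+1}=p_jx_j$, and let $B=\bigcup_jp_jH$. We call the left cosets of $H$ \textbf{planes}, and the left translates of $B$ \textbf{blocks}.

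\begin{lemma}\label{BS}
The $x_i$ are pairwise distinct. The graph $\mathcal T$ that joins each block to the planes it contains is a tree.
\end{lemma}

\begin{proof}
We have $\B_*^*(n,m)=K_0\rtimes H$, where $K_0$ is free on the $x_i$ ($i\in\Z$) and $H$ acts by shifting indices. The planes correspond to the vertices of the Cayley tree of $K_0$. The blocks correspond to its lines labelled $\cdots x_{j-1}x_jx_{j+1}\cdots$. Each edge lies on exactly one such line, so $\mathcal T$ is a tree.

We have $\B_*(n,m)=K_1\rtimes\langle y\rangle$, where
\[K_1=\langle\, w,\ x_i\ (i\in\Z)\mid w=x_i\cdots x_{i+m-1}\ (i\in\Z)\,\rangle.\]
This group is free on $x_0,\dots,x_{m-1}$, hence also on $w,p_1,\dots,p_{m-1}$. The elements $x_{i+km}=w^{-k}x_iw^k$ are distinct because $m\ge2$. The planes correspond to the cosets of $\langle w\rangle$ in $K_1$. Since $yB=p_n^{-1}B$, the blocks are the sets $gB$ with $g\in K_1$. Since $p_{j+m}=p_jw$, the block $gB$ consists of the planes $gp_jH$ with $0\le j<m$. Thus $\mathcal T$ is the Bass--Serre tree of the splitting of $K_1$ with vertex groups $\langle w\rangle$ and $1$, joined by $m$ edges with trivial groups.
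\end{proof}

We have $d(p_jw^ay^k)=(j+ma,k,a)$, so $d$ maps $B$ bijectively onto $\Z^3$ (onto $\Z^2$ if $\zeta$ is omitted). Define the \textbf{index} of $b\in B$ to be $\xi(b)-n\eta(b)$. If $b=p_jw^ay^k$ has index $i$, then \eqref{Rel} gives
\[bx_i=p_{j+1}w^ay^k,\qquad by=p_jw^ay^{k+1},\qquad bz_i=p_{j-m}w^{a+1}y^k.\]
These are the three unit steps in $B$. In particular, the index of $b$ is the only $i$ with $bx_i\in B$, so the index is well defined in every block.

A \textbf{slab} is the set of elements of a block whose index lies between $0$ and $N$. A \textbf{cell} is a plane or a slab, and we regard the cells as the vertices of $\mathcal T$. We write $g\le h$ if $g^{-1}h\in M_N$.

\begin{lemma}\label{Cells}
The map $d$ restricts to an order isomorphism from each cell onto a sublattice of $\Z^3$ with the product order. The intersection of two adjacent cells is a non-empty sublattice of both. All these sets are stable under $\Delta^{\pm1}$.
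\end{lemma}

\begin{proof}
The map $d$ preserves the order. The images of planes and slabs are closed under coordinatewise minimum and maximum. On a plane, the inverse of $d$ preserves the order because $y$ and $w=z_0x_0\cdots x_{m-1}$ lie in $M_N$.

In a slab, two points $p,p'$ with $d(p)\le d(p')$ are joined by unit steps that stay in the slab. This is clear unless both $\xi$ and $\eta$ have to increase. In that case one can take a $\xi$-step if the index is less than $N$, and an $\eta$-step if the index is $N\ge n$. All these steps are generators of $M_N$.

A slab meets every plane of its block, since multiplication by $y$ changes the index by $-n$. Finally, $\Delta\in H$ has degree $(nm,m,n)$ and preserves indices.
\end{proof}

For a set $V$, write $\up gV$ for the least element of $V$ above $g$, when it exists. Let $V,V'$ be adjacent cells and $E=V\cap V'$. Since all coordinates of $d(\Delta)$ are positive, Lemma \ref{Cells} shows that $\up pE$ exists for all $p\in V\cup V'$.

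The edge $VV'$ cuts $\mathcal T$ into two sides. We say that $g$ is on the side of $V$ if its plane is. The cells containing a given element form a star in $\mathcal T$, centered at its plane. So an element that lies in cells on both sides lies in $E$. Moreover, each step $g\to gs$ by a generator of $M_N$ takes place within a cell: the plane $gH$ if $s=y$, and the slab of $gp_i^{-1}B$ if $s$ is $x_i$ or $z_i$. Hence a chain of such steps from one side to the other passes through $E$.

By induction on the distance from the plane of $g$, it follows that $\up gV$ exists for every cell $V$, and that
\begin{equation}\label{Gate}
\up g{V'}=\up{\up gV}{E}\in E\qquad\text{if $g$ is on the side of $V$.}
\end{equation}
Now fix $g,h\in\B$. Let $j_V$ be the join of $\up gV$ and $\up hV$ in $V$. It is the least common upper bound of $g$ and $h$ in $V$.

\begin{lemma}\label{Edge}
Let a slab $\Sigma$ be adjacent to a plane $\Pi$, and let $E=\Sigma\cap\Pi$. Then $j_\Sigma\in E$ or $j_\Pi\in E$. In particular, $j_\Sigma$ and $j_\Pi$ are comparable. Moreover, if $g$ is on the side of $\Sigma$, $h$ is on the side of $\Pi$ and $j_\Sigma\notin E$, then
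\begin{equation}\label{Ineq}
\xi(\up h\Pi)<\xi(\up g\Pi).
\end{equation}
\end{lemma}

\begin{proof}
If $g$ and $h$ are on the same side, the first statement follows from \eqref{Gate}, since $E$ is a sublattice. Suppose that $g$ is on the side of $\Sigma$ and $h$ on the side of $\Pi$. Put
\[p=\up g\Sigma,\qquad p'=\up g\Pi=\up pE,\qquad q=\up h\Pi,\qquad q'=\up h\Sigma=\up qE.\]
Then $j_\Sigma=p\vee q'$ in $\Sigma$, and $j_\Pi=p'\vee q$ in $\Pi$. On $\Pi$, the coordinate $\zeta$ is an increasing function of $\xi$.

If $\xi(q')\ge\xi(p')$, then $q'$ dominates $p$ in the coordinates $\xi$ and $\zeta$. So $j_\Sigma\in q'\langle y\rangle\subset\Pi$, that is, $j_\Sigma\in E$.

Otherwise $\xi(q)\le\xi(q')<\xi(p')$, which is \eqref{Ineq}. The three elements $p'\le j_\Pi\le p'\vee q'$ of $\Pi$ then have the same coordinate $\xi$, so they differ by powers of $y$. The outer two lie in $E$, hence so does $j_\Pi$.
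\end{proof}

\begin{proof}[Proof of Theorem \ref{Slab}]
The generators of $M_N$ generate $\B$. Each generator $s$ lies in a cell containing $1$, hence containing $\Delta$, and $d(s)\le d(\Delta)$. So $s\le\Delta$. By Lemmas \ref{Crit} and \ref{BS}, it remains to show that $g$ and $h$ have a join.

Choose a cell $V_0$ for which $\ell(j_{V_0})$ is minimal. Let $V_0,V_1,\dots$ be a geodesic of $\mathcal T$, and write $j_i=j_{V_i}$. Consecutive terms are comparable by Lemma \ref{Edge}. If the sequence is not non-decreasing, the choice of $V_0$ forces a pattern
\[j_a<j_{a+1}=\dots=j_{b-1}>j_b.\]
Then $j_a\notin V_{a+1}$, so $j_{a+1}\in V_a$ by Lemma \ref{Edge}. Likewise $j_b\notin V_{b-1}$ and $j_{b-1}\in V_b$. Thus a single element lies in all of $V_a,\dots,V_b$. It follows that $b=a+2$, that $\Pi=V_{a+1}$ is a plane, and that $V_a$ and $V_b$ are slabs.

Since $j_a\notin\Pi$, equation \eqref{Gate} shows that one of $g,h$, say $g$, is on the side of $V_a$ for the edge $V_a\Pi$. In the same way, one of them is on the side of $V_b$ for the edge $\Pi V_b$, and it must be $h$. Applying \eqref{Ineq} to these two edges gives opposite strict inequalities, a contradiction.

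So $j_{V_0}\le j_V$ for every cell $V$. Every common upper bound of $g$ and $h$ lies in some cell, hence $j_{V_0}=g\vee h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Others} (ii)]
The first statement follows from Theorem \ref{Slab} and \eqref{Swap}. A tight presentation has $|S|=|R|+1\le\mu+1$ generators, which gives the second.
\end{proof}

\end{document}
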